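\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta]{hyperref}
\usepackage[hmargin=2.2cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\NC}{\mathcal{NC}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\alg}{\mathrm{alg}}

\begin{document}

\title[Maximality fails without adjoints]{Maximality in the quantum permutation group fails without adjoints}
\author{Claude}
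\date{Autonomous unpublished manuscript}

\begin{abstract}
The Maximality Conjecture of Banica and Bichon says that, at every integer parameter $N$, no linear category lies strictly between the non-crossing partitions $\NC$ and all partitions $\PP$. Categories are here required to be closed under tensor products, composition and adjoints. It is shown that when closure under adjoints is dropped, the statement remains true for $N\leq4$ and becomes false for every $N\geq5$: there is a continuum of intermediate categories, generated by explicit integer vectors. It is still false when adjoints are replaced by transposes. Intermediate categories also exist with any proper quantum subgroup of $S_N^+$ in place of $S_N$. More generally, every subfactor planar algebra of index greater than four, other than Temperley--Lieb, contains non-self-adjoint planar subalgebras of arbitrarily high finite supertransitivity. The conjecture for compact quantum groups is not decided here.
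\end{abstract}

\maketitle

\section{Introduction}
Wang's quantum permutation group $S_N^+$ \cite{wa2} contains the classical permutation group $S_N$, and is strictly larger as soon as $N\geq4$. The classification of the quantum subgroups of $S_4^+$ by Banica--Bichon \cite{bb} suggested the following, recorded in \cite{bbc}:
\begin{conj}[The Maximality Conjecture]\label{maxconj}
There is no compact quantum group $S_N\lneq\GG\lneq S_N^+$.
\end{conj}
The intertwiners of $S_N^+$ are spanned by non-crossing partitions \cite{bac}, and those of $S_N$ by all partitions \cite{bas}. By Woronowicz's Tannaka--Krein duality \cite{wo}, the conjecture is therefore a statement of linear algebra: there is no family of spaces of matrices
\begin{equation}\label{strict}
\NC\lneq\CC\lneq\PP
\end{equation}
which is closed under tensor products, composition and adjoints. Such a family has been ruled out:
\begin{enumerate}
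\item for $N\leq5$ (Wang \cite{wa2}, Banica--Bichon \cite{bb}, Banica \cite{ban});
\item at easiness levels one, two and three, that is, when it is generated by combinations of that many partitions (Banica--Curran--Speicher \cite{bcs}, Banica \cite{ban}, McCarthy \cite{mcc});
\item at moment levels five and six, that is, when it differs from $\NC$ on that many points (Freslon--Speicher, see \cite[Appendix A]{mcc}; McCarthy \cite{mcc}).
\end{enumerate}

The method of \cite{ban,mcc} is to take a vector $\xi$ outside $\NC$, and to cap, merge, rotate and multiply copies of it until the basic crossing appears. At easiness level three and at moment level five, the proofs in \cite{mcc} never use the adjoint of $\xi$. At moment level six it is used once. It is thus natural to ask whether the conjecture is an algebraic fact, true without adjoints. Call a family containing $\NC$, and closed under tensor products and composition, an \emph{algebraic dual}, and call it \emph{exotic} if it satisfies \eqref{strict}.

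Classical invariant theory suggests that there should be none. A theorem of Luna \cite{lun} says that if a reductive subgroup has finite index in its normaliser, then every vector that it fixes has a closed orbit. Such a vector generates all the invariants of its stabiliser, with no help from its adjoint; see also Latypov \cite{lat}. This reasoning does apply to $S_4\leq S_4^+$. From $N=5$ onwards its conclusion is false.

\begin{thmx}[Theorems \ref{main} and \ref{four}]\label{A}
Exotic algebraic duals exist if and only if $N\geq5$. For each $N\geq5$ there are algebraic duals $\CC_J\leq\PP$, generated by vectors with integer entries and indexed by the non-empty sets $J$ of positive integers, such that:
\begin{enumerate}
\item every $\CC_J$ is exotic, and $\CC_J\leq\CC_{J'}$ if and only if $J\subseteq J'$;
\item $\CC_J$ agrees with $\NC$ on fewer than $120\min J$ points.
\end{enumerate}
\end{thmx}

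The dual $\CC_{\{1\}}$ is generated by one vector with $1820$ legs, a combination of partitions with at most five blocks. Without adjoints, therefore, maximality fails at a moment level and at an easiness level which are both independent of $N$. At $N=5$, Conjecture \ref{maxconj} is true while its algebraic form is false.

Taking an adjoint involves both reflecting a diagram and conjugating its coefficients. Restoring the reflection alone does not help:

\begin{thmx}[Theorem \ref{transpose}]\label{B}
For every $N\geq5$ there are exotic algebraic duals closed under transposition. They can be chosen to agree with $\NC$ up to any prescribed number of points.
\end{thmx}

A proof of Conjecture \ref{maxconj} must consequently distinguish the adjoint from the transpose: planar operations and reflections alone cannot reach all levels.

The phenomenon is not special to $S_N$. The intertwiners of a quantum permutation group form a planar algebra, in which $\NC$ is the Temperley--Lieb subalgebra $\TL$. A planar algebra is \emph{$K$-supertransitive} if it agrees with $\TL$ up to $K$-boxes.

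\begin{thmx}[Theorem \ref{general}, Corollary \ref{allsub}]\label{C}
Let $P\neq\TL$ be a subfactor planar algebra of index greater than four. For every $K$ there is a $K$-supertransitive planar subalgebra $\TL\subsetneq Q\subsetneq P$. Likewise, for $N\geq5$ and every compact quantum group $\GG\lneq S_N^+$, there are infinitely many algebraic duals strictly between $\NC$ and the Tannaka--Krein dual of $\GG$.
\end{thmx}

Jones asked whether subfactor planar algebras above index four, other than $\TL$, can be arbitrarily supertransitive \cite[Question 3.2.3]{jo2}. Theorem \ref{C} says that once the adjoint is set aside, examples lie inside every one of them.

The limits of these results should be stated clearly. All the examples satisfy $\CC\cap\CC^*=\NC$, or $Q\cap Q^*=\TL$. They do not come from compact quantum groups or subfactors, and they decide neither Conjecture \ref{maxconj} nor the question of Jones for subfactors.

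\bigskip\noindent

The proofs rest on small cancellation. Two discs in the plane which are joined by parallel strings meet those strings in opposite orders. A vector whose legs look different when read forwards and backwards can therefore have the property that every long contraction of two copies of it is zero. Euler's formula then shows that every nonzero diagram made from such vectors has a long boundary. This last step is an adaptation of Greendlinger's lemma for groups \cite[Chapter V]{lys}. Counting faces is a familiar tool for planar algebras \cite{kup,mps} and planar counting problems \cite{cfgw}. Tensors whose closed networks all vanish are studied, without planarity, as \emph{vanishing signatures} \cite{cgw,cay}. The closest earlier constructions of non-easy categories of partitions are those of Gromada--Weber \cite{grw} and Maa{\ss}en \cite{maa}; these are closed under adjoints, and do not lie strictly between $\NC$ and $\PP$.

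The paper is organised as follows. Section \ref{duals} introduces algebraic duals and the planar language. Section \ref{generation} proves the small cancellation criterion. Section \ref{classical} applies it to explicit vectors, and proves Theorems \ref{A} and \ref{B}. In Section \ref{arbitrary}, where explicit vectors are not available, suitable ones are built one string at a time from the principal graph.

\section{Tannaka--Krein Duals without Adjoints}\label{duals}
\subsection{Algebraic Duals}
Fix $N$. For a quantum subgroup $\GG\leq S_N^+$ with fundamental representation $u$, the Tannaka--Krein dual $\CC_\GG$ consists of the spaces
$$\hom_{\CC_\GG}(k,\ell)=\{T\in M_{N^\ell\times N^k}(\mathbb{C})\colon Tu^{\otimes k}=u^{\otimes\ell}T\}.$$
As in \cite{mcc}, write $\NC=\CC_{S_N^+}$ and $\PP=\CC_{S_N}$. Thus $\hom_\PP(0,k)$ is the space of $S_N$-invariant vectors in $(\mathbb{C}^N)^{\otimes k}$. It is spanned by the partition vectors $\xi_p$, where $\xi_p$ is the indicator function of the tuples constant on each block of $p$.

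\begin{definition}
An \emph{algebraic dual} is a family of linear subspaces $\hom_\CC(k,\ell)\subseteq M_{N^\ell\times N^k}(\mathbb{C})$ which contains $\NC$ and is closed under tensor products and composition. The smallest one containing a set $S$ is written $\langle\NC,S\rangle_\alg$.
\end{definition}

Since $\NC$ contains the cup and the cap, an algebraic dual is closed under rotations, and is determined by the spaces $\hom_\CC(0,k)$. For $v\in(\mathbb{C}^N)^{\otimes k}$, let $\widetilde v$ be its \emph{mirror image}, obtained by reversing the order of the legs. This operation is linear, and $\widetilde v$ is a rotation of the transpose of $v$.

\subsection{Planar Algebras}
The reference for this subsection is Jones \cite{jo1}. A \emph{$\mathrm{C}^*$-planar algebra} will mean a shaded planar $*$-algebra $P$ with finite-dimensional box spaces and positive definite inner products, in which $P_{0,+}=\mathbb{C}$ and closed loops have a value $\delta>0$. It is a \emph{subfactor planar algebra}, of index $\delta^2$, if moreover $P_{0,-}=\mathbb{C}$ and it is spherical. Write $P_k=P_{k,+}$; its elements have $2k$ strings. A \emph{planar subalgebra} is a family of subspaces closed under all planar tangles. It always contains $\TL$, and it is \textbf{not} assumed to be closed under the adjoint.

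The spaces $\hom_{\CC_\GG}(0,k)$ form a $\mathrm{C}^*$-planar algebra $P(\GG)$ with $\delta=\sqrt N$ and $\TL_k=\hom_\NC(0,k)$. It is a subfactor planar algebra when $\GG$ is transitive \cite{ba2,taw}. Each leg of a tensor is drawn as a shaded strip between two strings. Up to a power of $\sqrt N$, a tangle acts by assigning an index in $\{1,\dots,N\}$ to each shaded region, multiplying the corresponding entries of the inputs, and summing over the indices of the regions that miss the outer boundary. Tensor products and composition are given by tangles, so every planar subalgebra of $P(\GG)$ gives an algebraic dual.

A \emph{network over $S\subseteq P$} is a planar tangle whose input discs are labelled by elements of $S$, and it is identified with its value in $P$. The planar subalgebra generated by $S$ is spanned by the networks over $S$. A network is zero whenever the part of it inside some disc is zero.

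\section{Generation Results}\label{generation}
Let $P$ be a $\mathrm{C}^*$-planar algebra. A vector $v\in P_k$ has $n_v=2k$ strings, and between cyclically consecutive strings it has $n_v$ \emph{corners}. A corner is \emph{cappable} if joining its two strings by a small arc gives a nonzero vector.

A \emph{band of width $w$} in a network is a sequence of $w$ distinct parallel strings running from an input disc to an input disc, possibly the same one. Here parallel means that consecutive strings bound an empty rectangle, together with one corner at each end.

\begin{definition}\label{sc}
A set $S$ of nonzero vectors has \emph{small cancellation}, with constants $c$ and $(\ell_v)_{v\in S}$, if for every $v\in S$:
\begin{enumerate}
\item $v$ has at most $c$ cappable corners;
\item a network over $S$ is zero if a band of width greater than $\ell_v$ ends on a disc labelled $v$;
\item $b_v:=n_v-(4c+5)\ell_v$ is positive.
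\end{enumerate}
\end{definition}

\begin{proposition}\label{green}
Let $S$ have small cancellation. In every nonzero network over $S$ with at least one input disc, some disc, labelled $v$ say, sends at least $b_v$ strings to the outer boundary.
\end{proposition}
\begin{proof}
First make two reductions, each of which leaves a nonzero network. If a string has both ends on the outer boundary, cut along it and keep a side containing an input disc; repeat until there is no such string. Next, if the picture has a connected component not attached to the outer boundary, take an innermost one. If it is a closed loop, erase it and repeat. Otherwise replace the network by this component. It suffices to prove the proposition for the reduced network.

The reduced network is a connected graph on the sphere. Its vertices are the $m\geq1$ input discs, together with the outer boundary if any string ends there. If there are $V$ vertices, then Euler's formula reads
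$$\sum_{\text{faces }f}(\deg f-2)=2V-4.$$
Let $\mu$ be the number of faces of degree one. Since $d\leq3(d-2)$ for $d\geq3$, the number of corners lying in faces of degree other than two is at most
$$3(2V-4+\mu)+\mu=6V-12+4\mu.$$
Call these corners \emph{special}.
\begin{enumerate}
\item[\textbf{Case 1}:] Some string reaches the outer boundary. Then $V=m+1$. Every face of degree one is a cap on an input disc, so $\mu\leq cm$. There are at most $(4c+6)m-6$ special corners.
\item[\textbf{Case 2}:] No string does. Then $V=m$. Every face of degree one, except perhaps the unbounded face, is a cap, so $\mu\leq cm+1$. Declare the corners of the unbounded face to be special as well, which adds at most two. Again there are at most $(4c+6)m-6$ special corners.
\end{enumerate}
Hence some input disc, labelled $v$ say, has at most $4c+5$ special corners. They divide the $n_v$ string ends on that disc into at most $4c+5$ intervals; if there is no special corner, cut at any one corner.

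Within an interval, consecutive strings bound an empty rectangle, so all the strings lead to the same vertex. They are distinct, since a string with both ends in the interval would enclose a nest of rectangles ending in a face of degree one. If the vertex is an input disc, the interval is therefore the end of a band, and has length at most $\ell_v$. At least $n_v-(4c+5)\ell_v$ strings remain, and these go to the outer boundary.
\end{proof}

\begin{corollary}\label{gen}
Let $S$ have small cancellation, and let $Q$ be the planar subalgebra that it generates. Then:
\begin{enumerate}
\item every closed network over $S$ with at least one input disc is zero;
\item $Q_k=\TL_k$ whenever $2k<\min_{v\in S}b_v$;
\item every $v\in S$ is orthogonal to $\TL$, so that $Q\neq\TL$; and $Q_k\cap Q_k^*=\TL_k$ for all $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first two statements are immediate from Proposition \ref{green}. For the third, write $Q_k=\TL_k+I_k$, where $I_k$ is spanned by the networks with at least one input disc. The inner product of an element of $I_k$ with an element of $Q_k^*$ is a combination of closed networks as in (1). So $I_k$ is orthogonal to $Q_k^*$, which contains $\TL_k$. In particular $I_k\cap Q_k^*=0$, and both claims follow.
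\end{proof}

\section{The Classical Permutation Group}\label{classical}
Until Section \ref{small}, assume $N\geq5$.

\subsection{Handed Vectors}
Write $x_{ab}=e_a-e_b\in\mathbb{C}^N$, and define two elementary tensors with twenty legs each:
$$x_A=(x_{12}\otimes x_{34})^{\otimes10},\qquad x_B=(x_{12}\otimes x_{34}\otimes x_{15}\otimes x_{23}\otimes x_{45})^{\otimes4}.$$
For a word $\omega$ in the letters $A,B$, let $x_\omega$ be the corresponding tensor product. The twenty legs belonging to one letter form a \emph{segment}. Define
$$v_\omega=\sum_{g\in S_N}g\,x_\omega\in\hom_\PP(0,20|\omega|).$$

\begin{lemma}\label{uncap}
$\langle v_\omega,x_\omega\rangle>0$, and neither $v_\omega$ nor $\widetilde v_\omega$ has a cappable corner.
\end{lemma}
\begin{proof}
Each $x_{ab}$ occurs an even number of times in $x_\omega$. So each $\langle gx_\omega,x_\omega\rangle$ is the square of an integer, and the term $g=e$ is positive. Capping a shaded corner sums the entries of one factor, which gives zero. Capping an unshaded corner takes the entrywise product of two cyclically adjacent factors, and these have disjoint supports.
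\end{proof}

\begin{lemma}\label{pentagon}
Let $g,h\in S_N$. If ten consecutive factors of $gx_A$ are paired with ten consecutive factors of $hx_B$, in the same or in the opposite order, then some pair is orthogonal.
\end{lemma}
\begin{proof}
Consider every second pair. On the side of $gx_A$ the five factors are equal, and supported on a set of two points. On the side of $hx_B$ they are the images under $h$ of $x_{12},x_{23},x_{34},x_{45},x_{15}$, whose supports are the edges of a pentagon. Two points meet at most four of these edges.
\end{proof}

A \emph{subword} of $\omega$ will mean a string of consecutive letters of the periodic word $\cdots\omega\omega\omega\cdots$.

\begin{lemma}\label{match}
Suppose that a nonzero network contains a band of width greater than $40(K+1)$.
\begin{enumerate}
\item If its ends are labelled $v_\omega$ and $v_{\omega'}$, or $\widetilde v_\omega$ and $\widetilde v_{\omega'}$, then some subword of $\omega$ of length $K$ is the reverse of a subword of $\omega'$.
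\item If its ends are labelled $v_\omega$ and $\widetilde v_{\omega'}$, then $\omega$ and $\omega'$ have a common subword of length $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand the sums over $S_N$ at the ends of the band, and take a nonzero term. Each shaded rectangle of the band joins one leg to one leg, and contributes the inner product of the two factors as a scalar. There are at least $20(K+1)$ such rectangles, so the band contains $K$ complete consecutive segments at its first end.

Each of these faces at most two segments at the other end, and is divided between them in the same way. So the $K$ segments can be matched with $K$ consecutive segments at the other end, each matched pair sharing at least ten legs. By Lemma \ref{pentagon}, matched segments carry the same letter. Finally, legs are numbered clockwise around every disc, so the two ends of a band are read in opposite directions, and a mirror image reverses the direction once more.
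\end{proof}

Now set
$$W=AABABB,\qquad\omega_j=(W^jA)^{13},\qquad v_j=v_{\omega_j}\qquad(j\geq1).$$
The vector $v_j$ has integer entries and $260(6j+1)$ legs.

\begin{lemma}\label{words}
No subword of $\omega_i$ of length ten is the reverse of a subword of $\omega_j$. If $i<j$, then $\omega_i$ and $\omega_j$ have no common subword of length $12i+4$.
\end{lemma}
\begin{proof}
The word $BABB$ recurs in $\omega_i$ at distances six or seven, so every subword of length ten contains it. Its reverse $BBAB$ never occurs, because $BB$ is always followed by $AA$. For the second claim, consecutive occurrences of $AAA$ in $\omega_i$ are at distance exactly $6i+1$. A subword of length $12i+4$ contains two of them, and they are too close together to lie in $\omega_j$.
\end{proof}

\begin{theorem}\label{main}
For a non-empty set $J$ of positive integers, let $\CC_J=\langle\NC,\{v_j\colon j\in J\}\rangle_\alg$. Then $\CC_J$ is exotic, $\hom_{\CC_J}(0,k)=\hom_\NC(0,k)$ for $k<120\min J$, and $v_j\in\CC_J$ if and only if $j\in J$.
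\end{theorem}
\begin{proof}
Let $S$ be any set consisting of at most one of $v_i,\widetilde v_i$ for each $i$. The claim is that $S$ has small cancellation with $c=0$ and with $\ell_i=40(12i+5)$ for the vector of index $i$.

Condition (1) of Definition \ref{sc} is Lemma \ref{uncap}. For (2), apply Lemma \ref{match} with $K=12i+4$. Its first alternative is excluded by the first part of Lemma \ref{words}. In its second alternative the two labels have different indices, and it is excluded by the second part. For (3),
$$b_i=520(6i+1)-200(12i+5)=720i-480\geq240i.$$

Apply Corollary \ref{gen} to $S=\{v_j\colon j\in J\}$. It shows that $\CC_J\neq\NC$, and that the two agree on fewer than $120\min J$ points. In particular $\CC_J$ does not contain the basic crossing, which has four points and lies outside $\NC$. So $\CC_J$ is exotic.

Finally suppose that $j\notin J$ and $v_j\in\CC_J$. Then $v_j$ is a combination of networks over $\{v_i\colon i\in J\}$. As $v_j$ is real, $\langle v_j,v_j\rangle$ is a combination of closed networks over $\{v_i\colon i\in J\}\cup\{\widetilde v_j\}$, each with a disc labelled $\widetilde v_j$. This set also has small cancellation, so $\langle v_j,v_j\rangle=0$, contradicting Lemma \ref{uncap}.
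\end{proof}

The vector $v_1$ is $S_N$-invariant and supported on tuples with at most five distinct entries. By M\"obius inversion it is a combination of the $\xi_p$ for which $p$ has at most five blocks. In the terminology of \cite{mcc}, maximality without adjoints thus fails at easiness--moment level $(5^{1820},1820)$ for all $N\geq5$. No attempt has been made to reduce these numbers.

\subsection{Closure under Transposition}
A nonzero real vector pairs positively with its mirror image, so complex coefficients are now needed. Consider the twelve-letter words
$$C_1=W\,AABAAA,\qquad C_2=W\,AAABAA,$$
which differ only in positions $9$ and $10$. With $\mathrm{i}^2=-1$, put
$$z_r=\sum_{g\in S_N}g\,(x_{C_1}+\mathrm{i}\,x_{C_2})^{\otimes r}\in\hom_\PP(0,240r).$$

\begin{theorem}\label{transpose}
For $r\geq7$, the algebraic dual $\langle\NC,z_r,\widetilde z_r\rangle_\alg$ is exotic and closed under transposition. It agrees with $\NC$ on fewer than $240r-1600$ points.
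\end{theorem}
\begin{proof}
Transposition preserves $\NC$, respects tensor products, reverses composition, and exchanges $z_r$ and $\widetilde z_r$ up to rotation. This gives the closure. The rest follows from Corollary \ref{gen} once $\{z_r,\widetilde z_r\}$ is shown to have small cancellation with $c=0$ and $\ell=640$, for then $b=480r-3200\geq160$.

The vector $z_r$ is a combination of the $v_\omega$ with $\omega\in\{C_1,C_2\}^r$, so it has no cappable corner. By Lemma \ref{pentagon}, only the term $\omega=C_1^r$ contributes to $\langle z_r,x_{C_1^r}\rangle$. Hence $z_r\neq0$ by Lemma \ref{uncap}.

In all these words, $BABB$ occupies positions $3$ to $6$ modulo $12$, while $BB$ occurs only in positions $5,6$ and is followed by $AA$. Thus every subword of length $15$ contains $BABB$, and none contains $BBAB$. By Lemma \ref{match} with $K=15$, a band of width greater than $640$ between equal labels gives zero.

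It remains to consider such a band between a disc labelled $z_r$ and a disc labelled $\widetilde z_r$. As in the proof of Lemma \ref{match}, fifteen complete segments at the first end are matched, in order, with fifteen segments at the second. Unless matched segments have equal positions modulo $12$, the occurrence of $BB$ is mismatched in every term, and the network is zero.

Suppose then that the positions agree. The fifteen segments include those in positions $8,9,10,11$ of one factor $x_{C_1}+\mathrm{i}x_{C_2}$. Number the legs from the start of this factor, and from the start of the matched factor at the other end. Then leg $t$ is joined to leg $t+d$, for a fixed $d$ with $|d|\leq10$. Fix the permutations $g,h$ at the two discs, and expand only these two factors. Segments $9$ and $10$ at the second end are joined entirely to segments $8$ to $11$ at the first. So the resulting term of the network is a multiple of
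$$\pi_{11}+\mathrm{i}\,\pi_{12}+\mathrm{i}\,\pi_{21}-\pi_{22},$$
where $\pi_{ab}$ is the product of the eighty inner products between the legs in segments $8$ to $11$ of $gx_{C_a}$ and their partners in $hx_{C_b}$.

By Lemma \ref{pentagon}, $\pi_{12}=\pi_{21}=0$. In $\pi_{aa}$, the contribution of a segment depends only on $g,h,d$ and on the three-letter word formed by that segment and its two neighbours. These words are
$$AAB,\ ABA,\ BAA,\ AAA\quad\text{for }C_1,\qquad AAA,\ AAB,\ ABA,\ BAA\quad\text{for }C_2.$$
Therefore $\pi_{11}=\pi_{22}$, and the network is zero.
\end{proof}

\subsection{Small Parameters}\label{small}
The following form of Luna's theorem \cite{lun} will be used. Let $H\leq G$ be complex reductive groups such that $H$ has finite index in its normaliser. Then every $H$-fixed vector in a finite-dimensional rational $G$-module has a closed $G$-orbit.

\begin{theorem}\label{four}
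For $N\leq4$ there is no exotic algebraic dual.
\end{theorem}
\begin{proof}
For $N\leq3$, $S_N^+=S_N$ and so $\NC=\PP$. Let $N=4$. By \cite[Sections 3--6]{bb}, $S_4^+$ is a twist of $SO_3$ by a cocycle on the Klein group, and under this twist $S_4$ corresponds to the octahedral group $O$. The resulting monoidal equivalence identifies $\NC$ and $\PP$ with the intertwiners of $G=SO_3(\mathbb{C})$ and of $O$, respectively, between tensor powers of $V=\mathbb{C}\oplus\mathbb{C}^3$.

The group $O$ acts irreducibly on the Lie algebra of $G$, so any proper algebraic subgroup containing it is finite. By the list of finite subgroups, $O$ is a maximal algebraic subgroup of $G$. In particular it is its own normaliser.

Let $\NC\lneq\CC\leq\PP$, and take $\xi\in\hom_\CC(0,k)$ outside $\NC$. Its stabiliser in $G$ is $O$, and by Luna's theorem $G\xi\cong G/O$ is closed in $V^{\otimes k}$. For any $O$-fixed $\eta\in V^{\otimes\ell}$, the regular map $g\xi\mapsto g\eta$ therefore extends to a polynomial map $V^{\otimes k}\to V^{\otimes\ell}$. Averaging over $SO_3$ makes the extension equivariant. Splitting it into homogeneous parts gives
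$$\eta=\sum_dT_d(\xi^{\otimes d}),\qquad T_d\in\hom_\NC(kd,\ell).$$
So $\eta\in\CC$, and $\CC=\PP$.
\end{proof}

\section{Arbitrary Quantum Subgroups and Subfactors}\label{arbitrary}
Let $P$ be a $\mathrm{C}^*$-planar algebra. Its projections and their finite direct sums, called \emph{objects} below, are the $1$-morphisms of a semisimple pivotal $2$-category \cite{jo1,gho}. The tensor product is written by juxtaposition, and diagrams may contain strands labelled by any objects. If $X$ is the single string and $\bar X$ its dual, then $P_k=\hom(1,(X\bar X)^k)$. Put $X_i=X$ for odd $i$ and $X_i=\bar X$ for even $i$.

The vertices of the \emph{principal graph} $\Gamma$ are the simple summands of the objects $X_1\cdots X_i$, and are even or odd with $i$. Write $[F]$ for the vector of multiplicities of an object $F$, and $\Gamma$ also for the adjacency matrix. If $F$ is a sum of vertices of the parity of $i-1$, then $[FX_i]=\Gamma[F]$. Moreover $\|\Gamma\|^2=\lim_k(\dim P_k)^{1/k}$.

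\subsection{Building a Vector One String at a Time}
The vector will be a long composite of monomorphisms $F_i\to F_{i-1}X_i$. When $\|\Gamma\|>2$, there is room at each step to make the new corner uncappable, and also to let the $F_i$ grow or shrink slowly. Where $F_i$ is large, there is further room to kill the contractions against all earlier places where it is small. The large places are arranged in a pattern which differs from its mirror image.

\begin{theorem}\label{general}
Suppose $\|\Gamma\|>2$. For every $K$ there is a nonzero vector $v\in P$, orthogonal to $\TL$, such that the planar subalgebra $Q$ generated by $v$ has $Q_k=\TL_k$ for all $k\leq K$.
\end{theorem}
\begin{proof}
By Corollary \ref{gen}, it suffices to find vectors $v$ with small cancellation and with $b_v$ arbitrarily large.

\smallskip\noindent\emph{Step 1: constants.}
Some finite connected subgraph of $\Gamma$ has norm greater than two. Approximating its Perron--Frobenius vector by a rational vector gives $\varepsilon>0$ and a nonzero, finitely supported vector $\nu$ of non-negative integers with $\Gamma\nu\geq(2+\varepsilon)\nu$. Let $E_i$ be the object whose multiplicity vector is the even or the odd part of $\nu$, according to the parity of $i$. Then $E_i\neq0$, and
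\begin{equation}\label{expand}
[E_{i-1}X_i]\geq(2+\varepsilon)[E_i].
\end{equation}
Fix an integer $m\geq2/\varepsilon$, and put $F=E_0^{\oplus m}$. Let $t$ be the largest multiplicity of a simple object in $F\bar FF$. Choose $k_0\geq1$ such that every simple summand of $F$ occurs in $Z=(X\bar X)^{k_0}$, and put $R=16k_0+9$.

Now let $H$ be an even integer and $n=196RH$. Take $H$ so large that $\varepsilon(H-1)^2\geq nt$. Call the elements of
$$\Pi=\{4Hs\colon s\equiv1,2\text{ or }4\pmod7\}$$
\emph{peaks}, and define
$$h_i=\max\bigl(0,\,H-\operatorname{dist}(i,\Pi)\bigr),\qquad m_i=m+h_i^2,\qquad F_i=E_i^{\oplus m_i}.$$
Then $F_0=F_n=F$. Second differences of the sequence $(m_i)$ are at most two, so
\begin{equation}\label{slack}
(2+\varepsilon)m_{i-1}-m_{i-2}-m_i\geq\varepsilon m_{i-1}-2\geq\varepsilon h_{i-1}^2.
\end{equation}
The right-hand side is at least $nt$ when $i$ is a peak.

\smallskip\noindent\emph{Step 2: the monomorphisms.}
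Monomorphisms $a_i\colon F_i\to F_{i-1}X_i$ will be chosen for $1\leq i\leq n$. Write $a_{(j,i]}\colon F_i\to F_jX_{j+1}\cdots X_i$ for the composite of $a_i,\dots,a_{j+1}$.

Call $(i,j)$ \emph{admissible} if $i\leq n$ is a peak, $j\geq0$ is even, $j+H\leq i-H$, and $h_j=h_{j+H}=0$. In that case $F_{i-H}=F_j=F_{j+H}=F$, and $X_{i-H+1}\cdots X_i$ is dual to $X_{j+1}\cdots X_{j+H}$. Bending the strands of $a_{(j,j+H]}$ therefore gives a morphism $\beta_j\colon X_{i-H+1}\cdots X_i\to\bar FF$. Define
$$L(i,j)=(1_F\otimes\beta_j)\,a_{(i-H,i]}\colon F_i\to F\bar FF.$$
As a diagram this is a ladder: its sides are $a_{(i-H,i]}$ and $a_{(j,j+H]}$, and its rungs join string $p$ to string $i+j+1-p$. The following will be arranged:
\begin{enumerate}
\item[(a)] for $2\leq i\leq n$, capping the two strings of $a_{(i-2,i]}$ gives the zero morphism $F_i\to F_{i-2}$;
\item[(b)] $L(i,j)=0$ for every admissible $(i,j)$.
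\end{enumerate}
Suppose $a_1,\dots,a_{i-1}$ have been chosen. The conditions with index $i$ say that $a_i$ factors through the joint kernel of certain morphisms out of $F_{i-1}X_i$, all of which are already determined. There is at most one with target $F_{i-2}$ and, if $i$ is a peak, there are at most $n$ with target $F\bar FF$. By semisimplicity and \eqref{expand}, a simple summand $U$ of $E_i$ occurs in the joint kernel with multiplicity at least
$$\bigl((2+\varepsilon)m_{i-1}-m_{i-2}\bigr)\nu_U-nt\cdot\mathbf{1}_\Pi(i).$$
By \eqref{slack} this is at least $m_i\nu_U$. So $F_i$ embeds in the kernel, and any embedding serves as $a_i$.

\smallskip\noindent\emph{Step 3: the vector.}
The morphism $a_{(0,n]}\colon F\to FX_1\cdots X_n$ is a composite of split monomorphisms, and so is nonzero. By the choice of $Z$, it can be composed with morphisms $Z\to F$ and $F\to Z$ to give a nonzero morphism $Z\to ZX_1\cdots X_n$. Bend this into a vector
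$$v\in\hom(1,ZX_1\cdots X_n\bar Z),\qquad n_v=n+4k_0.$$
Call the strings $X_1,\dots,X_n$ \emph{numbered}. By (a), the $n-1$ corners between numbered strings are not cappable. So $v$ has at most $c=4k_0+1$ cappable corners, and $4c+5=R$.

\smallskip\noindent\emph{Step 4: wide bands give zero.}
Suppose a network over $\{v\}$ contains a band of width greater than $\ell_v=174H+8k_0$. Discard the strings of the band that are unnumbered at either end. There are at most $8k_0$ of them, and they cut the band into at most three pieces. So some piece has width greater than $58H$. It joins string $p$ to string $\sigma-p$, for $p$ in an interval and a constant $\sigma$, which is odd because of the shading.

At one of the two ends of this piece, at least $29H$ of the numbers exceed $\sigma/2$. These form an interval, which contains $(i-H,i]$ for three peaks $i=4Hs$ with $s\equiv1,2,4\pmod 7$. For each of them put $j=\sigma-1-i$. The band joins the strings in $(i-H,i]$ to those in $(j,j+H]$. Here $j\geq0$ is even, and $j+H\leq i-H$ since the two intervals lie on opposite sides of $\sigma/2$.

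At least one of these three pairs $(i,j)$ is admissible. Otherwise, for each of them $h_j>0$ or $h_{j+H}>0$, so there is a peak $\pi$ with $|j-\pi|<2H$, that is,
$$|\sigma-1-(i+\pi)|<2H.$$
Only one multiple of $4H$ can be so close to $\sigma-1$. Hence $i+\pi$ has the same value $4Hs_0$ in all three cases, and $s\mapsto s_0-s$ permutes $\{1,2,4\}$ modulo $7$. Summing over $s$ gives $3s_0\equiv0$, so $s_0\equiv0$. But $-1$ is not in $\{1,2,4\}$ modulo $7$, a contradiction.

Now replace each label $v$ by the diagram that defines it. For the admissible pair, the vertices $a_{i-H+1},\dots,a_i$ at one end of the band, the vertices $a_{j+1},\dots,a_{j+H}$ at the other, and the $H$ strings between them lie in a disc whose content is a rotation of $L(i,j)$. This holds also when both ends are on the same input disc, as the two sets of vertices are disjoint. By (b), the network is zero.

\smallskip
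Finally,
$$b_v=n+4k_0-R(174H+8k_0)\geq R(22H-8k_0),$$
which tends to infinity with $H$.
\end{proof}

\subsection{The Norm of the Principal Graph}
The first part of the next lemma is well known; a proof is included for completeness.

\begin{lemma}\label{norm}
The principal graph of $P$ has norm greater than two in each of the following cases:
\begin{enumerate}
\item $P\neq\TL$ is a subfactor planar algebra with $\delta>2$;
\item $P=P(\GG)$, where $\GG\lneq S_N^+$ and $N\geq5$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $\|\Gamma\|\leq2$. A finite principal graph has norm $\delta$, so $\Gamma$ is infinite, and is one of $A_\infty$, $A_{\infty,\infty}$, $D_\infty$ \cite{ghj}. Write $d$ for the dimension of objects, so that $d(X)=\delta$ and $d(U)\geq1$ for $U\neq0$.

Suppose $X$ is not simple. Then it has at least three summands, or it has two, one of which is not invertible. Either way some summand $X'$ has valence at least three, and so is the branch point of $D_\infty$. An adjacent leaf $U$ satisfies $UX=X'$, giving $d(U)<1$, which is impossible. So $X$ is simple, and $1$ is a leaf. As $P\neq\TL$, it follows that $\Gamma=D_\infty$.

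Thus $X\bar X=1\oplus g\oplus Y$ with $gX=X$, and $X\bar XX=3X\oplus X''$ with $X''$ simple. The object $\bar XX$ also has three simple summands, say $1,a,b$. Both $Xa$ and $Xb$ contain $X$, and their sum is $2X\oplus X''$, so one of $a,b$ has dimension one. On the other hand, the subalgebra $1\oplus g$ of $X\bar X$ gives an intermediate subfactor of index two. That is, $X=UV$ with $\bar UU=1\oplus g'$ and $d(g')=1$. Then $\bar XX=\bar VV\oplus\bar Vg'V$, so the dimensions of $a,b$ are $\delta^2/2-1$ and $\delta^2/2$. Both exceed one, a contradiction.

(2) If $\GG$ is transitive, (1) applies, since $P(\GG)\neq\TL$ by Tannaka--Krein duality. Otherwise the fundamental representation is block diagonal, and $\GG$ is a quantum subgroup of the free product of $S_a^+$ and $S_b^+$, for some $a\geq b\geq1$ with $a+b=N$. The main characters $\chi_a,\chi_b$ of the factors are positive, of mean one, and free with respect to the Haar state \cite{wa1}. Comparing moments gives $\|\Gamma\|^2\geq\|\chi_a+\chi_b\|$, in the reduced norm.

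If $a\geq4$ then $\|\chi_a\|=4$, and the conditional expectation onto the first factor gives $\|\chi_a+\chi_b\|\geq5$. If $a=3$, then $b\geq2$. Let $p$ be the spectral projection of $\chi_a$ at $3$, viewed as a vector in $L^2$. Then $(\chi_a+\chi_b)p=4p+(\chi_b-1)p$, and by freeness the last term is nonzero and orthogonal to $p$. So $\|\chi_a+\chi_b\|>4$.
\end{proof}

\begin{corollary}\label{allsub}
In both cases of Lemma \ref{norm}, and for every $K$, there is a $K$-supertransitive planar subalgebra $\TL\subsetneq Q\subsetneq P$. In particular, for $N\geq5$ and every $\GG\lneq S_N^+$, there are infinitely many algebraic duals $\NC\lneq\CC\lneq\CC_\GG$.
\end{corollary}
\begin{proof}
Increase $K$ so that $P_K\neq\TL_K$, and apply Theorem \ref{general}. Each $Q$ so obtained differs from $\TL$ at some finite level, so infinitely many arise as $K$ grows.
\end{proof}

Reconstruction from a category which is not closed under adjoints can create new intertwiners. Theorem \ref{main} therefore does not by itself produce a Hopf algebra, and two forms of the conjecture, intermediate between the one refuted here and the original, are left undecided.

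\begin{question}
For $N\geq5$, is there a Hopf algebra, with no $*$-structure assumed, strictly between $\mathcal{O}(S_N^+)$ and $\mathcal{O}(S_N)$? Is there a cosemisimple one?
\end{question}

For $N\geq5$, the argument of \cite{mcc} at moment level five shows that an exotic algebraic dual agrees with $\NC$ on at most five points, while the vector $z_7$ has $1680$ legs.

\begin{question}
What is the least number of points on which an exotic algebraic dual can differ from $\NC$?
\end{question}

\end{document}
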